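\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Conjecture}{Conjecture}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Accumulation of toric minimal discrepancies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Borisov's theorem that toric minimal discrepancies in
a fixed dimension accumulate only from above, with limits that come from
smaller dimension. Both assertions follow from one two-sided inequality, whose
proof needs only the pigeonhole principle. As in Ambro's form of the theorem,
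the lower-dimensional singularity is taken with its orbifold boundary. An
example shows that the statement is false otherwise.
\end{abstract}

\section{Introduction}
We begin with conventions, because the statement depends on them. Varieties are
complex and normal. A toric singularity is a singular $\Q$-Gorenstein affine
toric variety $X$. As in \cite{B1}, its minimal discrepancy is taken over the
divisors lying over the singular locus of $X$. We work throughout with the
minimal log-discrepancy, which is greater by $1$.

A {\em cyclic orbifold} of dimension $m$ is a quotient $\A^m/\langle g\rangle$,
where $g$ is a diagonal matrix of finite order without eigenvalue $1$, taken
together with its branch divisor $\sum(1-1/r_i)B_i$. Here $r_i$ is the
ramification index over $B_i$. Its minimal log-discrepancy is that of this
toric pair at the origin. When $m\ge2$ and the action is free outside the
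origin, this is an ordinary cyclic quotient singularity with its ordinary
invariant. We allow $m=0$, with minimal log-discrepancy $0$.

The background is a conjecture of Shokurov \cite{Sh}.

\begin{Conjecture}
In a fixed dimension there is no infinite strictly increasing sequence of
minimal discrepancies of log-terminal singularities.
\end{Conjecture}

Borisov \cite{B1} settled the toric case and described the limits. This note
gives a new proof of his theorem.

\medskip
{\bf Main Result. Let $a_1,a_2,\dots$ be minimal log-discrepancies of
$n$-dimensional toric singularities. Suppose that $a_\nu\to a$ and that
$a_\nu\ne a$ for all $\nu$. Then $a_\nu>a$ for all large $\nu$, and $a$ is the
minimal log-discrepancy of a cyclic orbifold of dimension less than $n$.}

\begin{Remark}\rm
In \cite{B1} the limit is called a minimal discrepancy of a toric singularity
of smaller dimension, with no mention of a boundary. Read literally, this is
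false: $5/6$ is a limit of minimal log-discrepancies in dimension $3$, and it
occurs in smaller dimension only when a boundary is allowed (Proposition 2.1).
The reason is that the cyclic group obtained in the limit, in \cite{B1} as well
as here, may contain reflections. We have therefore stated the theorem with
this necessary correction. The same boundaries appear in Ambro's version
\cite[Theorem 1]{A}. Nothing extra is assumed about the singularities in the
sequence.
\end{Remark}

We know of two earlier proofs. Borisov represents the singularities by points
of a cube and studies a limit point in six steps. He places it on the boundary,
proves that $a$ is rational, and moves the point through smaller and smaller
faces until it has finite order. Only then does he count dimensions. The other
proof rests on Lawrence's finiteness theorem for closed subgroups of a torus
that avoid an open set \cite{L}. Borisov \cite{B2} noted that this theorem
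gives accumulation from above. Ambro \cite{A} derived the description of the
limits from it as well, in the greater generality of toric pairs.

Our proof uses neither the descent through faces, nor Lawrence's theorem, nor
the structure of closed subgroups of a torus. Inequality (2) below holds at the
very first limit point, rational or not. Its left half gives accumulation from
above, and its right half gives the drop in dimension. A rational point is then
obtained in one step, as a point of a compact set farthest from the origin.
Section 2 contains the proof and the example, and Remark 2.1 lists the
ingredients taken from \cite{B1} and \cite{A}. Section 3 contains two
questions.

\section{Proofs}
We need only the standard toric formulas for log-discrepancies (see, for
example, \cite[\S1]{A}). Let a toric singularity be given by a cone $\sigma$,
let $P_i$ be the primitive lattice points on its edges, and let $F$ be a linear
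function with all $F(P_i)=1$. A face of $\sigma$ is regular if the $P_i$ in it
are part of a basis of the lattice. The minimal log-discrepancy is the least
value of $F$ on the lattice points of $\sigma$ that lie in no regular face. For
a toric pair with boundary coefficients $b_i<1$ one takes $F(P_i)=1-b_i$
instead, and the minimal log-discrepancy at the fixed point is the least value
of $F$ on the interior lattice points of $\sigma$.

Write $s(y)$ for the sum of the coordinates of a vector $y$. A rational point
$z\in(0,1)^m$ defines the cyclic orbifold with
$g={\rm diag}(e^{2\pi\sqrt{-1}z_i})$. Its cone is the positive orthant, its
lattice is $\Z z+\Z^m$, and $P_i$ is the $i$-th unit vector divided by $r_i$.
Thus $F=s$, and its minimal log-discrepancy is
\begin{equation}
\min\{s(y):\ y\in\Z z+\Z^m,\ \mbox{all } y_i>0\}.
\end{equation}

From now on $H=[0,1]^n$. Its points are not assumed to be rational.

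\begin{Definition}
For $x\in H$, let $\Gamma(x)$ be the set of $y\in\Z x+\Z^n$ such that $y_i>0$
where $x_i>0$, and $y_i=0$ where $x_i=0$. Call $x$ {\em minimal} if
$s(y)\ge s(x)$ for all $y\in\Gamma(x)$. Let $M\subset H$ be the set of minimal
points, and put
$$d(x)=\#\{i:0<x_i<1\}+2\,\#\{i:x_i=1\}.$$
\end{Definition}

The following lemma translates the problem into one about $M$.

\begin{Lemma}
$a)$ If the minimal log-discrepancy $a$ of an $n$-dimensional toric singularity
is not an integer, then $a=s(x)$ for some $x\in M$ with $d(x)\le n$.

$b)$ If $x\in M$ is rational, then $s(x)$ is the minimal log-discrepancy of a
cyclic orbifold of dimension $d(x)$.
\end{Lemma}

{\bf Proof.} $a)$ By Carath\'eodory's theorem, a lattice point that computes
$a$ can be written, after renumbering, as $x_1P_1+\dots+x_rP_r$ with $r\le n$
and all $x_i>0$. Then $s(x)=a$, so $x\notin\Z^r$.

Let $y\in\Z x+\Z^r$ be nonnegative and not integral. Every face containing the
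lattice point $\sum y_iP_i$ contains all $P_i$ with $y_i>0$. Since some $y_i$
is not an integer, such a face is not regular. Hence $s(y)\ge a$.

Applied to the vector of fractional parts of $x$, this shows that
$x\in(0,1)^r$. So positive integral vectors $y$ also satisfy $s(y)\ge r>a$.
Therefore $x$, completed by $n-r$ zeros, is minimal, and $d(x)=r$.

$b)$ Reorder the coordinates so that $x=(w,1,\dots,1,0,\dots,0)$, with $l$ ones
and all $0<w_i<1$. Put $z=(w,\frac12,\dots,\frac12)$, with $2l$ halves. Then
$z\in(0,1)^{d(x)}$ and $s(z)=s(x)$. Let $(y',y'')$ be a positive vector of
$\Z z+\Z^{d(x)}$, split in the same way as $z$. We have
$(y',1,\dots,1,0,\dots,0)\in\Gamma(x)$, so $s(y')\ge s(w)$. Every coordinate of
$y''$ is at least $\frac12$. So the minimum (1) is attained at $z$. \eop

The whole argument is in the next theorem.

\begin{Theorem}
$1)$ The set $M$ is compact.

$2)$ For every $x\in M$ there is an integer $q\ge2$ such that all $x'\in M$
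close enough to $x$ satisfy
\begin{equation}
0\ \le\ q\,\bigl(s(x')-s(x)\bigr)\ \le\ d(x')-d(x).
\end{equation}

$3)$ For every $x\in M$ there is a rational $z\in M$ with $s(z)=s(x)$ and
$d(z)\le d(x)$.
\end{Theorem}

{\bf Proof.} Call a vector $\delta=qx-p$, with an integer $q\ge2$ and
$p\in\Z^n$, a {\em return} of $x\in H$ if $x+\delta$ and $x-\delta$ lie in the
same open face of $H$ as $x$. This means that $\delta_i=0$ where $x_i$ is $0$
or $1$, and $0<x_i\pm\delta_i<1$ elsewhere. By the pigeonhole principle,
applied to the multiples of $x$ modulo $\Z^n$, we can make $qx-p$ arbitrarily
small with $q$ arbitrarily large. Once small enough, such a vector is a return,
because its $i$-th coordinate is an integer whenever $x_i$ is. If $x$ is
minimal, then $s(x\pm\delta)\ge s(x)$, and so
\begin{equation}
s(\delta)=0\quad\mbox{for every return $\delta$ of a minimal point.}
\end{equation}
We also note that for an integer $j\ge1$ and $p\in\Z^n$,
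\begin{equation}
jx-p\in\Gamma(x)\ \Longrightarrow\ jx'-p\in\Gamma(x')\quad
\mbox{for all $x'\in H$ near $x$.}
\end{equation}
Indeed, where $x_i=0$ we have $p_i=0$, so the coordinate in question is
$jx'_i$. Elsewhere both $x'_i$ and $jx'_i-p_i$ are positive by continuity.

\medskip
{\bf Statement 1).} Let $x$ be a limit of points $x'\in M$, and let
$y=jx-p\in\Gamma(x)$. If $j\ge1$, then (4) gives $s(jx'-p)\ge s(x')$, and in
the limit $s(y)\ge s(x)$. If $j\le0$, apply this to $y+\delta\in\Gamma(x)$,
where $\delta$ is a small return of $x$ with $q>-j$, and let $\delta\to0$. Thus
$x\in M$.

\medskip
{\bf Statement 2).} Fix a return $\delta=qx-p$ of $x$ and put $\delta'=qx'-p$.
By (3), the middle term of (2) equals $s(\delta')$. We test the minimality of
$x'$ on two vectors.

The first is $x'+\delta'$. It lies in $\Gamma(x')$ by (4) with $j=q+1$. So
$s(\delta')\ge0$.

The second is $y=x'-\delta'+c$, where $c\in\Z^n$ is given by the following
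table.
$$
\begin{array}{l|r|l}
\mbox{case}&c_i&y_i\\ \hline
0<x_i<1&0&\mbox{close to }x_i-\delta_i>0\\
x'_i=x_i\in\{0,1\}&0&x'_i\\
x'_i>x_i=0&1&1-(q-1)x'_i\\
x'_i<x_i=1&-1&(q-1)(1-x'_i)
\end{array}
$$
For $x'$ near $x$, the middle column shows that $s(c)=d(x')-d(x)$, and the last
column shows that $y\in\Gamma(x')$. So $s(\delta')\le s(c)=d(x')-d(x)$.

\medskip
{\bf Statement 3).} By (2), $d$ is lower semicontinuous on $M$. So the nonempty
set
$$K=\{z\in M:\ s(z)=s(x),\ d(z)\le d(x)\}$$
is compact. Take $z\in K$ of largest Euclidean norm, and a return $\delta=qz-p$
of $z$. The points $z\pm\delta$ lie in the same open face as $z$, so
$d(z\pm\delta)=d(z)$ and $\Gamma(z\pm\delta)\subset\Gamma(z)$. By (3) we also
have $s(z\pm\delta)=s(z)$. Hence both points belong to $K$. Since
$$|z+\delta|^2+|z-\delta|^2=2|z|^2+2|\delta|^2,$$
the choice of $z$ forces $\delta=0$. Thus $z=p/q$ is rational. \eop

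{\bf Proof of the Main Result.} Since $a_\nu\to a$ and $a_\nu\ne a$, only
finitely many terms $a_\nu$ are integers, and we discard them. By Lemma 2.1a,
$a_\nu=s(x^\nu)$ with $x^\nu\in M$ and $d(x^\nu)\le n$. By statement 1, every
subsequence of $(x^\nu)$ has a further subsequence converging to some $x\in M$,
and $s(x)=a$. Far enough along it, (2) gives
$$0<q\,(a_\nu-a)\le n-d(x).$$
The left inequality shows that there cannot be infinitely many $\nu$ with
$a_\nu<a$. The right one shows that $d(x)<n$. By statement 3 and Lemma 2.1b,
$a$ is the minimal log-discrepancy of a cyclic orbifold of dimension at most
$d(x)$. \eop

\begin{Remark}\rm
Several ingredients are Borisov's \cite{B1}: the reduction to points of a cube,
the comparison of a point with nearby multiples on both sides of it, and the
trade of a coordinate $1$ for two coordinates with sum $1$. The right half of
(2) extends his count of zeros and ones, which he makes for a point of finite
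order (Theorem 2.1, statement 6 there). Real minimal points and the argument
for statement 1 come from Ambro \cite[\S3]{A}. He also proves a version of
statement 3, using Lawrence's theorem. The simplification here consists in
proving (2) at every minimal point directly from a return, and in the proof of
statement 3.
\end{Remark}

\begin{Remark}\rm
The same proof applies if one allows boundaries on both sides of the theorem.
Consider minimal log-discrepancies at the fixed point of $n$-dimensional toric
pairs with coefficients $1-1/r_i$, where the $r_i$ are positive integers. Write
a minimizing lattice point as $\sum x_ir_iP_i$ with at most $n$ terms and all
$x_i>0$. Every positive combination of these $P_i$ is interior to $\sigma$.
Hence $x_i\le1$, and $x$ completed by zeros lies in $M$.

For a convergent sequence $x^\nu\to x$ of such points with $s(x^\nu)\ne s(x)$,
inequality (2) gives $s(x^\nu)>s(x)$ and $d(x^\nu)>d(x)$ for large $\nu$. The
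latter forces $x$ to have a zero coordinate. Delete it, apply statement 3 in
dimension $n-1$, and delete any further zeros. This gives a rational minimal
$z\in(0,1]^m$ with $m<n$ and $s(z)=s(x)$. Formula (1) is valid for such $z$
too, so the limit comes from a pair of the same kind of dimension $m$.
\end{Remark}

Finally, we show that the branch divisor cannot be omitted from the Main
Result. The singularities below appear in \cite[Example 1.4]{LL}.

\begin{Proposition}
The number $5/6$ is an accumulation point of minimal log-discrepancies of
$3$-dimensional toric singularities. It is not the minimal log-discrepancy of a
toric singularity without boundary of dimension less than $3$.
\end{Proposition}

{\bf Proof.} Let $N=6k+1$ with $k\ge1$, and consider the isolated quotient
singularity $\frac1N(2k,3k,1)$. For $0<j<N$ put $t=j/N$. The vector of
fractional parts of $\frac jN(2k,3k,1)$ is
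$$\Bigl(\frac{\alpha-t}3,\ \frac{\beta-t}2,\ t\Bigr),$$
where $\alpha\in\{1,2,3\}$ and $\beta\in\{1,2\}$ are congruent to $j$ modulo
$3$ and $2$ respectively. Its sum $\frac\alpha3+\frac\beta2+\frac t6$ is least
for $j=1$. So the minimal log-discrepancy is $\frac56+\frac1{6N}$.

Toric curves are smooth. Suppose that the minimal log-discrepancy of a toric
surface is computed by $uP_1+vP_2$, with $0<u\le v$ and $u+v=\frac56$. Use
$P_1,P_2$ as a basis. If $v>\frac12$, then $(2u,2v-1)$ is an interior lattice
point with $F=\frac23$. If $v<\frac12$, then $u>\frac13$, and $(3u-1,3v-1)$ is
an interior lattice point with $F=\frac12$. If $v=\frac12$, then
$(2u,2v-1)=(\frac23,0)$ is a lattice point, so $P_1$ is not primitive. Each
case is a contradiction. \eop

In agreement with the Main Result, $5/6$ is the minimal log-discrepancy of the
cyclic orbifold given by $z=(\frac13,\frac12)$. This is the plane with
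coefficients $\frac23$ and $\frac12$ on its two axes.

\section{Some open questions}
The proof leaves two matters undecided.

\medskip
{\bf Question 1.} Which minimal log-discrepancies of cyclic orbifolds of
dimension less than $n$ are accumulation points for $n$-dimensional toric
singularities without boundary?

This is a variant of Question 1 of \cite{B1}, and Theorem 2.2 there constructs
many such limits. Inside $M$ one can simply replace a zero coordinate by $1/N$,
but this introduces reflections.

\medskip
{\bf Question 2.} Given $n$ and $a$, the Main Result provides an interval
$(a-\epsilon,a)$ that contains no minimal log-discrepancy of an $n$-dimensional
toric singularity. Can inequality (2) be used to obtain a reasonable explicit
$\epsilon$?

The neighborhood in which (2) holds is explicit once a return of $x$ is chosen.
The difficulty is that its size is not uniform as $x$ approaches a smaller face
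of the cube.

\end{document}
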